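\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\mrs}{\text{prev}}
\newcommand{\nf}{\text{notFirst}}

\title{A short proof of dynamic optimality for\\ weight-balanced binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In October 2026, John Iacono and Akash Pareek proved that dynamic optimality
is attainable among $BB[\alpha]$-trees. They gave an online binary search tree
that stays in $BB[\tfrac1{729}]$, returns to $BB[\tfrac1{20}]$ after each
search, and on sequences of length $\Omega(n\log n)$ is $O(1)$-competitive with
every offline algorithm that stays in $BB[\alpha]$, for any constant $\alpha$.
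A short, self-contained proof of their theorem is given. The lower bound comes
from one potential function. The upper bound comes from a variant of
move-to-root that remembers nothing between searches except the tree itself.
It stays in $BB[\tfrac1{32}]$, returns to $BB[\tfrac1{16}]$ after each search,
and has competitive ratio $O(\log\frac1\alpha)$.
\end{abstract}

\section{Introduction}

Sleator and Tarjan~\cite{ST85} conjectured that an online binary search tree
(BST) can match, up to a constant factor, the best BST algorithm that knows all
the searches in advance. Iacono and Pareek~\cite{IP26} recently proved that
this is possible when both algorithms must keep their trees weight-balanced,
and they found a formula for the optimal cost. Their lower bound assigns levels
to nodes and uses a charging scheme with three kinds of marks. Their upper
bound builds a skip list, converts it to a B-tree, and converts that to a BST,
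following the balance and the pointer through both conversions. The two
arguments together take more than thirty lemmas.

This work proves the same theorem with seven short lemmas. Both bounds come
from comparing two distances: from a key to its nearest ancestor, and from a
key to the nearest key searched more recently. No result of~\cite{IP26}, or of
any other paper, is assumed.

\paragraph{The $BB[\alpha]$-tree.}
The balance condition is due to Nievergelt and Reingold~\cite{NR73}.

\begin{definition}\label{d:balanced}
\textbf{Weight balance.}
The \emph{weight} $w(y)$ of a node $y$ is one more than the number of nodes in
its subtree; a missing child has weight one. For $\alpha\in(0,\frac12]$, a BST
is a \emph{$BB[\alpha]$-tree} if both children of every node $y$, missing or
not, have weight between $\alpha w(y)$ and $(1-\alpha)w(y)$.
\end{definition}

A larger $\alpha$ is a stronger requirement. Splitting recursively at the
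median gives a $BB[\frac13]$-tree of any size.

\paragraph{The model.}
We use the model of~\cite{IP26}. The keys are $[n]=\{1,\dots,n\}$ with
$n\geq2$, and the input is a sequence $X=\langle x_1,\dots,x_m\rangle$ of keys.
Search $i$ starts by placing a pointer on the root. The algorithm may then
repeatedly move the pointer to a parent or child, or rotate the pointed node
above its parent, and the pointer must visit $x_i$ at some moment. The
placement, each move, and each rotation cost one unit, and all other
computation is free. A \emph{$BB[\alpha]$-algorithm} is one whose tree is a
$BB[\alpha]$-tree initially and after every unit-cost operation. It may choose
its initial tree, and it may be offline.

Throughout, logarithms are binary, $N\coloneqq n+1$, and
$e(y)\coloneqq\min(y,N-y)$.

\paragraph{The optimal running time.}
Let $\nf$ consist of the times $i$ at which $x_i$ has already been searched.
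For such an $i$, let $\mrs_i(r)$ be the largest $j<i$ with $|x_j-x_i|\leq r$.
The formula of Iacono and Pareek is
\begin{equation}\label{e:opt}
OPT(X)\coloneqq\sum_{i\in\nf}\left(
\log\inf\left\{r\geq1 \,\middle|\, x_{\mrs_i(n/r)}=x_i\right\}
+\log\frac{n}{e(x_i)}\right).
\end{equation}
(They write a minimum; we write an infimum as it need not be attained.) Their
main result~\cite[Theorems~17 and~43]{IP26} has two halves.
\begin{enumerate}
\item For constant $\alpha$, every $BB[\alpha]$-algorithm has cost
$\Omega(OPT(X))$.
\item There is an online $BB[\frac1{729}]$-algorithm whose tree is a
$BB[\frac1{20}]$-tree after every search and whose cost is $O(OPT(X))$ when
$m=\Omega(n\log n)$.
\end{enumerate}
Theorems~\ref{t:lb} and~\ref{t:main} below imply these two statements.

\paragraph{Lower bound.}
The \emph{clearance} of a key is its distance, in key space, to its nearest
ancestor. Its \emph{radius} is its distance to the nearest key searched since
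its own last search. Both are capped by the distance $e(y)$ to the boundary.
The terms of~\eqref{e:opt} are essentially $\log(N/\text{radius})$, while the
depth of a key in a weight-balanced tree is essentially
$\log(N/\text{clearance})$. An algorithm can thus beat the formula only on keys
whose clearance exceeds their radius. We take the total logarithmic excess as a
potential, and show that creating it costs time. The result is a lower bound of
$OPT(X)/(6\log\frac1\alpha)$; the proof in~\cite{IP26} gives a coefficient of
order $\alpha/\log^2\frac1\alpha$.

\paragraph{Upper bound.}
To match the formula, it is enough to keep every clearance above a constant
fraction of the corresponding radius. Rotating each searched key $x$ to the
root does this, but it can destroy the balance. Apart from the boundary, the
only obstacle is an ancestor of $x$ whose distance from $x$ is tiny compared to
its weight. So, on the way down to $x$, we replace each such ancestor by a more
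distant key, using $O(1)$ rotations that we call a \emph{sidestep}. Then we
rotate $x$ upward. This algorithm takes the place of the PopTree
of~\cite{IP26}, which we do not analyze. It works for every $n$ and from any
initial $BB[\frac1{16}]$-tree.

\subsection{Related work}

\paragraph{Weight-balanced trees.}
Nievergelt and Reingold~\cite{NR73} restored balance after updates with single
and double rotations, and Blum and Mehlhorn~\cite{BM80} corrected and extended
the analysis. These operations lift a node from the heavier side by one or two
steps. A sidestep is an operation of the same kind, with a larger constant
number of steps.

\paragraph{Dynamic optimality for binary search trees.}
Without a balance condition, tango trees are
$O(\log\log n)$-competitive~\cite{DHIP07}, and Chmel et al.~\cite{CHH26}
recently obtained nearly this ratio for splay trees. We borrow three tools from
the study of such trees. Move-to-root is due to Allen and Munro~\cite{AM78}.
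Our potential is a variation on the sum-of-logarithms potential of Sleator and
Tarjan~\cite{ST85}. Chalermsook et al.~\cite{CGKMS15} describe move-to-root as
cutting key intervals, and telescope logarithms over the ancestors on one side
of the searched key; we do the same in Lemmas~\ref{l:rotation}
and~\ref{l:update}.

\paragraph{Dynamically optimal balanced structures.}
Bose, Dou\"ieb, and Langerman~\cite{BDL08} obtained dynamic optimality for
classes of balanced skip lists and B-trees by promoting each searched item to
the top. The closest work is~\cite{IP26}. Besides the theorem and the formula,
we owe to it the observation that a key close to one of its ancestors must be
deep, the idea of a one-sided invariant that keeps a key high until something
near it is searched, and the plan of demoting nearby keys before promoting the
searched one. That paper also shows that~\eqref{e:opt} becomes the working-set
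bound when the keys are randomly permuted. This is a separate statement about
the formula, which we neither use nor reprove.

\paragraph{Organization of the paper.}
Section~\ref{s:lower} defines clearances and radii and proves the lower bound.
Section~\ref{s:upper} presents the sidestep and the search algorithm, and ends
with the main theorem.

\section{Lower Bound}\label{s:lower}

We identify each node with its key. Ancestors are always proper ancestors, and
the root has depth zero. The numbers $0$ and $N$, which are not nodes, are
called \emph{sentinels}.

\subsection{Intervals and clearances}

Given a node $y$, let $a<y<b$ be the closest values on each side of $y$ that
are ancestors of $y$ or sentinels. The \emph{interval} of $y$ is
$I(y)\coloneqq(a,b)$. The search path of a key reaches $y$ exactly when the key
lies in $I(y)$, so the subtree of $y$ consists of the integers in $I(y)$. Hence
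$w(y)=b-a$, and the children of $y$ have weights $y-a$ and $b-y$.

The \emph{clearance} of $y$ is
\[
c(y)\coloneqq\min(y-a,\;b-y).
\]
It is both the weight of the lighter child of $y$ and the distance from $y$ to
the nearest ancestor or sentinel. In particular $1\leq c(y)\leq e(y)\leq N/2$.
Call $y$ \emph{$\alpha$-balanced} if $c(y)\geq\alpha w(y)$. A tree is a
$BB[\alpha]$-tree exactly when all its nodes are $\alpha$-balanced.

\begin{lemma}\label{l:rotation}
\textbf{Effect of a rotation.}
When $z$ is rotated above its parent $y$:
\begin{enumerate}[label=(\roman*)]
\item $z$ receives the old interval of $y$, so $c(z)$ does not decrease;
\item $I(y)$ is cut at $z$, keeping the part that contains $y$, so $w(y)$
decreases and $c(y)$ becomes $\min(c(y),|y-z|)$;
\item no other interval changes.
\end{enumerate}
In particular, $z$ is the only node that gains descendants.
\end{lemma}

\begin{proof}
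By symmetry let $y<z$, so that $I(y)=(a,b)$ and $I(z)=(y,b)$. Afterwards
$I(z)=(a,b)$ and $I(y)=(a,z)$, and every other node has the same keys in its
subtree as before. The new clearance of $y$ is $\min(y-a,z-y)$, which is as
claimed because $z-y<b-y$.
\end{proof}

\subsection{Radii and previous searches}

Fix $X$ and an initial tree $T_0$. For the analysis, give each key $y$ a
\emph{radius} $\rho(y)$, initially its clearance in $T_0$. Each search, say for
$x$, causes one \emph{update}:
\[
\rho(x)\gets e(x),
\qquad
\rho(y)\gets\min(\rho(y),|x-y|)\quad\text{for all } y\neq x.
\]
Radii always lie in $[1,N/2]$. Let $\rho_i$ be the radius of $x_i$ just before
the $i$th update, and let
\[
R(T_0,X)\coloneqq\sum_{i=1}^m\log\frac{N}{\rho_i}.
\]

\begin{lemma}\label{l:formula}
\textbf{Radii and $OPT$.}
For every $T_0$,
\[
\tfrac12\,OPT(X)\leq R(T_0,X)=O(OPT(X)+n\log n).
\]
Also $OPT(X)\geq(m-n)\log\frac43$.
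\end{lemma}

\begin{proof}
For $i\in\nf$, consider the searches strictly between time $i$ and the previous
search for $x_i$. Let $D_i$ be the least distance from $x_i$ to one of their
keys, with $D_i=n$ if there are no such searches. Then
$\rho_i=\min(D_i,e(x_i))$. The condition $x_{\mrs_i(n/r)}=x_i$ says that none
of these keys is within distance $n/r$ of $x_i$, so the $i$th term
of~\eqref{e:opt} is
\[
t_i=\log\frac n{D_i}+\log\frac n{e(x_i)}.
\]
Both summands are nonnegative and the larger is $\log\frac n{\rho_i}$, so
$\frac12t_i\leq\log\frac N{\rho_i}\leq t_i+1$. Moreover
$t_i\geq\log\frac{2n}{N}\geq\log\frac43$, so $t_i+1=O(t_i)$. At most $n$ times
lie outside $\nf$, and each contributes between $1$ and $\log N$ to $R(T_0,X)$.
\end{proof}

\subsection{Potential function}

Write $\log^+t\coloneqq\max(0,\log t)$. Given the current tree and radii,
define
\[
\Phi\coloneqq\sum_{y\in[n]}\log^+\frac{c(y)}{\rho(y)}.
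\]
This potential starts at zero and is never negative.

\begin{lemma}\label{l:update}
\textbf{Effect of an update.}
With the tree held fixed, the $i$th update adds at most
\[
3\log\frac N{c(x_i)}-\log\frac N{\rho_i}
\]
to $\Phi$.
\end{lemma}

\begin{proof}
Let $x=x_i$. The term of $x$ is at least $\log\frac{c(x)}{\rho_i}$ before the
update. It is zero afterwards, as $c(x)\leq e(x)$.

The term of any other key $y$ grows by at most $\log^+\frac{c(y)}{|x-y|}$. This
is positive only if $|x-y|<c(y)$, which puts $x$ in $I(y)$ and makes $y$ an
ancestor of $x$. Let $y_1<\dots<y_k$ be the ancestors of $x$ smaller than $x$,
and let $y_0=0$. The path to $x$ turns right at each of them and so meets them
in this order. Hence $c(y_j)\leq y_j-y_{j-1}<x-y_{j-1}$, and their terms grow
in total by at most
\[
\sum_{j=1}^k\log\frac{x-y_{j-1}}{x-y_j}
=\log\frac{x}{x-y_k}\leq\log\frac N{c(x)}.
\]
The ancestors larger than $x$ are symmetric. The net change is thus at most
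$2\log\frac N{c(x)}-\log\frac{c(x)}{\rho_i}$, which equals the stated bound.
\end{proof}

\begin{theorem}\label{t:lb}
\textbf{Lower bound.}
For any $\alpha\in(0,\frac12]$, if a $BB[\alpha]$-algorithm starts from $T_0$
and executes $X$ at cost $C$, then
\[
C\;\geq\;\frac{R(T_0,X)}{3\log\frac1\alpha}
\;\geq\;\frac{OPT(X)}{6\log\frac1\alpha}.
\]
\end{theorem}

\begin{proof}
Follow $\Phi$ through the execution, applying the $i$th update when the pointer
first visits $x_i$ during search $i$. Only rotations and updates change $\Phi$.

\textbf{Rotations:} When $z$ is rotated above $y$, only the clearance of $z$
can grow, by Lemma~\ref{l:rotation}. If $W$ is the old weight of $y$, this
clearance goes from at least $\alpha^2W$ to at most $W$. So $\Phi$ grows by at
most $2\log\frac1\alpha$, which we charge to the rotation.

\textbf{Updates:} Let $d$ be the depth of $x_i$ at the $i$th update. The
lighter child of $x_i$ is $d+1$ steps below the root, so
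$c(x_i)\geq\alpha^{d+1}N$. By Lemma~\ref{l:update}, the update adds at most
$3(d+1)\log\frac1\alpha-\log\frac N{\rho_i}$ to $\Phi$. Search $i$ has by now
placed the pointer on the root and made at least $d$ moves to a child, since no
other operation increases the depth of the pointer. Charge $3\log\frac1\alpha$
to each of these operations.

\textbf{Combining:} No operation is charged twice, so the final potential
satisfies $0\leq\Phi\leq3C\log\frac1\alpha-R(T_0,X)$. This is the first
inequality, and Lemma~\ref{l:formula} gives the second.
\end{proof}

\section{Upper Bound}\label{s:upper}

We first describe the sidestep and then the search algorithm that uses it. The
analysis shows that the algorithm keeps the tree balanced, that the cost of a
search is governed by the clearance of the searched key, and that clearances
keep up with radii.

\subsection{Sidestep}

Let $v$ be a node of weight $W>16$ in a $BB[\frac1{16}]$-tree. Let $(p,q)$ be
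the interval of its heavier child, breaking ties arbitrarily, so that
$v\in\{p,q\}$ and $L\coloneqq q-p\geq W/2$. The middle half
\[
M\coloneqq\left[\,p+\tfrac L4,\;q-\tfrac L4\,\right]
\]
has length more than $4$ and so contains a key. To \emph{sidestep} at $v$, move
the pointer from $v$ down to a node $z\in M$ of least depth, and rotate $z$
upward until it has taken the place of $v$.

\begin{lemma}\label{l:sidestep}
\textbf{Properties of a sidestep.}
A sidestep costs $O(1)$, and:
\begin{enumerate}[label=(\roman*)]
\item $|z-v|\geq W/8$;
\item any node whose clearance decreases lies in the old subtree of $v$ and is
left with clearance at least $W/64$;
\item the tree is a $BB[\frac1{32}]$-tree throughout and a
$BB[\frac1{16}]$-tree at the end.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially no ancestor of $z$ and no sentinel lies in $M$, so $M\subseteq I(z)$.
Thus $w(z)\geq L/2\geq W/4$ and $c(z)\geq L/32$. Each step down multiplies the
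weight by at most $\frac{15}{16}$, so $z$ is at most $\log_{16/15}4$ steps
below $v$, and the cost is $O(1)$.

Since $v\in\{p,q\}$, we have $|z-v|\geq L/4\geq W/8$, which is (i). Every node
$y$ that $z$ passes was initially an ancestor of $z$, and so
\begin{equation}\label{e:passed}
|y-z|\geq L/32\geq W/64 .
\end{equation}
With Lemma~\ref{l:rotation}, this gives (ii).

For (iii), we need only check $z$ and the nodes it passes. Until the last
rotation, $w(z)\leq L$ and $c(z)\geq L/32$, so $z$ is $\frac1{32}$-balanced.
After the last rotation, $w(z)=W$ and $I(z)\supseteq(p,q)$, so
$c(z)\geq L/4\geq W/8$.

The interval of a passed node $y$ changes just once. By
Lemma~\ref{l:rotation}(ii), $y$ remains $\frac1{16}$-balanced provided that its
new weight is at most $16|y-z|$. For $y=v$ this follows from (i). Any other
passed node lies in $(p,q)\setminus M$, and by symmetry we may assume that
$p<y<p+L/4$. Its new interval is contained in $(p,z)$, so by~\eqref{e:passed}
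its new weight is at most $L/4+(z-y)\leq9(z-y)$.
\end{proof}

\subsection{Search algorithm}

The algorithm starts from any $BB[\frac1{16}]$-tree $T_0$. During a search for
$x$, call a node $v$ \emph{far} if $|v-x|\geq w(v)/16$. With the pointer on the
root, the search proceeds in two phases.
\begin{itemize}
\item \textbf{Descent.} While the pointer is on a node $v\neq x$, perform the
following \emph{round}. If $v$ is not far, sidestep at $v$, which leaves the
pointer on the node that replaces $v$. Then, in either case, move to the child
whose subtree contains $x$.
\item \textbf{Ascent.} While $x$ has a parent $y$ with $w(y)\leq16\,e(x)$,
rotate $x$ above $y$.
\end{itemize}
A node $v\neq x$ that is not far has $w(v)>16|v-x|\geq16$, as a sidestep
requires. The descent ends because each round moves to a smaller subtree
containing $x$.

\begin{lemma}\label{l:balance}
\textbf{Balance is preserved.}
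If a search starts from a $BB[\frac1{16}]$-tree, then the tree is a
$BB[\frac1{32}]$-tree during sidesteps and a $BB[\frac1{16}]$-tree at all other
times.
\end{lemma}

\begin{proof}
Lemma~\ref{l:sidestep}(iii) covers the descent. When a sidestep replaces a node
$v$ of weight $W$ by $z$, Lemma~\ref{l:sidestep}(i) gives
\[
|z-x|\geq|z-v|-|v-x|>\frac W8-\frac W{16}=\frac W{16},
\]
so $z$ is far, and in particular $z\neq x$. Thus each round ends by stepping
down from a far node, and later rounds act strictly below that node. At the end
of the descent, all ancestors of $x$ are therefore far. This stays true during
the ascent, which does not alter the intervals of the remaining ancestors.

Now suppose the ascent rotates $x$ above a node $y$ of weight $W$. Since $y$ is
far, $|y-x|\geq W/16$, so $y$ remains $\frac1{16}$-balanced by
Lemma~\ref{l:rotation}(ii). The node $x$ receives the old interval of $y$,
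which has length $W$. An endpoint of this interval that is a sentinel is at
distance at least $e(x)\geq W/16$ from $x$. Any other endpoint is a far node of
weight more than $W$, and is also at distance at least $W/16$ from $x$. So $x$
is $\frac1{16}$-balanced as well.
\end{proof}

\begin{lemma}\label{l:cost}
\textbf{Cost of a search.}
If $x$ has clearance $c_0$ when its search begins, the search costs
$O(\log\frac N{c_0})$.
\end{lemma}

\begin{proof}
Suppose the $k$th round begins at $v$, which is then an ancestor of $x$. Only
nodes lifted by earlier sidesteps have gained descendants during this search
(Lemma~\ref{l:rotation}), and they all lie above $v$. Hence $v$ was already an
ancestor of $x$ when the search began, and
\[
c_0\leq|v-x|<w(v)\leq\left(\tfrac{15}{16}\right)^{k-1}N .
\]
So there are at most $1+\log_{16/15}\frac N{c_0}$ rounds, each of cost $O(1)$.
The descent leaves $x$ at depth equal to the number of rounds, which therefore
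also bounds the cost of the ascent. Additive constants are absorbed because
$N/c_0\geq2$.
\end{proof}

\begin{lemma}\label{l:invariant}
\textbf{Clearances keep up with radii.}
Initially, and after each search and its update, $c(y)\geq\rho(y)/64$ for every
key $y$.
\end{lemma}

\begin{proof}
Initially $c(y)=\rho(y)$. Assume that the claim holds before a search for $x$.

Let $y\neq x$. Its radius does not grow, so we are done unless its clearance
decreases during the search. A decrease in a sidestep at a node of weight $W$
leaves $c(y)\geq W/64>|x-y|/64$, by Lemma~\ref{l:sidestep}(ii) and because $x$
and $y$ both lie in the subtree of that node. A decrease in the ascent leaves
$c(y)=|x-y|$, by Lemma~\ref{l:rotation}. So after its last decrease
$c(y)\geq|x-y|/64$, while the update makes $\rho(y)\leq|x-y|$.

When the ascent stops, $x$ is the root or has a parent of weight more than
$16\,e(x)$. In both cases $w(x)>e(x)$, so $c(x)>e(x)/16$, while the update
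makes $\rho(x)=e(x)$.
\end{proof}

These three lemmas and the lower bound give the main theorem.

\begin{theorem}\label{t:main}
\textbf{Dynamic optimality.}
For every $n\geq2$ there is an online $BB[\frac1{32}]$-algorithm, which may
start from any $BB[\frac1{16}]$-tree on $[n]$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its tree is a $BB[\frac1{16}]$-tree after every search.
\item Its cost on $X$ is $O(OPT(X)+n\log n)$, which is $O(OPT(X))$ when
$m=\Omega(n\log n)$.
\item If some $BB[\alpha]$-algorithm executes $X$ at cost $C$, then the online
cost is $O(C\log\frac1\alpha)$, provided that $m=\Omega(n\log n)$ or that the
two algorithms start from the same tree.
\end{enumerate}
The hidden constants do not depend on $\alpha$.
\end{theorem}

\begin{proof}
The search algorithm above looks only at the current tree and the searched key,
so it is online. Both balance claims follow from Lemma~\ref{l:balance} by
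induction on the searches. By Lemma~\ref{l:invariant}, $x_i$ has clearance at
least $\rho_i/64$ when its search begins. By Lemma~\ref{l:cost}, and as
$N/\rho_i\geq2$, that search costs $O(\log\frac N{\rho_i})$. The total cost
from the initial tree $T_0$ is thus $O(R(T_0,X))$.

Lemma~\ref{l:formula} now gives (ii); its last inequality shows that
$n\log n=O(OPT(X))$ when $m=\Omega(n\log n)$. For (iii), Theorem~\ref{t:lb}
gives $OPT(X)\leq6C\log\frac1\alpha$ whatever the other algorithm's initial
tree is, and $R(T_0,X)\leq3C\log\frac1\alpha$ if that tree is $T_0$.
\end{proof}

\end{document}
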